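# Breathing mode and quench response of one-dimensional quantum droplets from the many-body Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the collective response of a one-dimensional quantum droplet from the $N$-body Hamiltonian with contact interactions. We take $N\to\infty$ with the Lee-Huang-Yang (LHY) energy comparable to the kinetic one, which covers the crossover from the LHY fluid to flat-top droplets. We prove that the lowest internal excitation energy is asymptotically at most the breathing frequency of the modified Gross-Pitaevskii (MGP) equation. After adding a random perturbation of vanishing strength, the entire linear density response converges to the MGP prediction, as does the linear response to a quench of the intercomponent attraction. The key step shows that the correlations readjust during the motion and remove exactly three quarters of the LHY stiffness.

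## I. Introduction

In a Bose mixture whose mean-field interactions nearly cancel, quantum fluctuations bind the atoms into droplets [1–3]. Their collective modes are usually obtained by inserting the static LHY energy into a time-dependent MGP equation [4]. This assumes that the correlations follow the density adiabatically.

The assumption has been tested numerically in one dimension. Mistakidis *et al.* [5] simulated interaction quenches of 40 atoms. They found breathing frequencies up to 10% below the MGP ones and attributed the reduction to beyond-LHY correlations. Monte Carlo sum rules gave values close to the MGP ones, and slightly higher for small droplets [6]. Improved local functionals [7,8] keep the adiabatic assumption. Rigorous derivations of Bogoliubov spectra [9,10] treat regimes in which the LHY energy does not enter the leading frequencies. To our knowledge, the collective modes of a droplet have not been derived from the many-body problem.

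Here we give such a derivation. It is a proof and involves no numerics. The difficulty is that a breathing quantum is smaller than the ground state energy by a factor $N$. We avoid computing the energy to that precision. A trial excitation bounds the static susceptibility from below, and the leading-order energy bounds its average from above. The two bounds coincide, which forces the spectral weight onto the MGP frequencies.

Several ingredients are borrowed. The energy estimates adapt ideas from the proof of Dyson's formula for the charged Bose gas [11]. Lemma 2 uses a spin-squeezing argument of the type in Ref. [12]. Sum-rule bounds on collective modes are standard [13], and averaging over a vanishing perturbation is a device from spin glass theory [14].

Section II states the result. Section III treats the ground state, Sec. IV the readjustment of correlations, and Sec. V the response. Section VI discusses the scope.

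## II. Droplet setting and theoretical approaches

### A. The interacting Hamiltonian

Consider $N_A=N_B=N/2$ bosons with $\hbar=m=1$, and set $\sigma_i=\pm1$ for the two species. Write $A_f=\sum_i f(x_i)$, $T=-\frac12\sum_i\partial_i^2$ and $h=N^{-1/3}$. The Hamiltonian is

$$
H=T+A_V+S+\frac{\lambda}{N}\sum_{i<j}\delta(x_i-x_j),\qquad S=h\sum_{i<j}\sigma_i\sigma_j\delta(x_i-x_j), \tag{1}
$$

with $V=\omega^2x^2/2$. The parameters $\lambda\in\mathbb R$ and $\omega>0$ are fixed and arbitrary.

The couplings are $g_{AA}=g_{BB}=h+\lambda/N$ and $g_{AB}=-h+\lambda/N$, so $\delta g/g\simeq2\lambda N^{-2/3}$. The choice of $h$ only fixes the unit of length. The droplet then has size of order one, and $h$ is the spin healing length. The LHY fluid is $\lambda=0$, and large $\lambda$ with small $\omega$ gives a flat top.

A change of $g_{AB}$ couples to

$$
W=\frac2N\sum_{i\in A,\,j\in B}\delta(x_i-x_j).
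$$

A subscript $w$, as in $T_w,S_w,W_w$, inserts a weight $w(x_i)$ into the quadratic form. Commutators with these operators are understood as forms.

### B. Modified Gross-Pitaevskii approach

The MGP energy per particle is [2]

$$
\mathcal E[\phi]=\int\Big(\tfrac12\phi'^2+V\phi^2+\tfrac\lambda2\phi^4-\tfrac{2}{3\pi}|\phi|^3\Big)dx,\qquad\|\phi\|=1 .
$$

**Lemma 1.** $\mathcal E$ has a unique positive minimizer $\phi$, with energy $e$ and even density $\rho=\phi^2$. Let $(u,v)=\int\rho uv$ and $p(x)=\omega^2\int_x^\infty y\rho\,dy\ge0$. For a displacement $u\in C_c^\infty$ with strain $s=u'$, the Hessian is

$$
\mathcal H[u]=\int\Big[(s\phi'+\tfrac12s'\phi)^2+\omega^2\rho u^2+2ps^2+\tfrac1{6\pi}\rho^{3/2}s^2\Big]dx. \tag{2}
$$

It defines an operator $\mathcal L$ on $L^2(\rho)$ with an orthonormal eigenbasis $u_j$ and eigenvalues $\Omega_j^2$. The $\Omega_j$ are the Bogoliubov-de Gennes frequencies of the MGP equation. The lowest is the dipole mode $\Omega_1=\omega$, and $\Omega_2$ is the breathing frequency.

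*Proof.* Minimizers exist by compactness. They are centred and can be taken positive. Express the density as a function $n(M)$ of the mass $M\in(0,1)$ to the left of $x$. For a centred profile,

$$
\mathcal E=\int_0^1\Big(\frac{n_M^2}8+\frac{\lambda n}2-\frac{2\sqrt n}{3\pi}\Big)dM+\omega^2\iint_{M<M'}\frac{M(1-M')}{n(M)n(M')}\,dM\,dM' .
$$

This is strictly convex in $n$, which gives uniqueness.

Define $y_\tau(x)$ by $y_\tau'=1/(1-\tau s)$, with $y_\tau=x$ far to the left. The map $(U_\tau\phi)(y_\tau)=(1-\tau s)^{1/2}\phi(x)$ is unitary, and

$$
\mathcal E[U_\tau\phi]=\int\tfrac12\big((1-\tau s)\phi'-\tfrac\tau2s'\phi\big)^2+\rho V(y_\tau)+\tfrac\lambda2(1-\tau s)\rho^2-\tfrac2{3\pi}(1-\tau s)^{1/2}\rho^{3/2}. \tag{3}
$$

Two derivatives at $\tau=0$ give Eq. (2).

The variation $\delta\phi=-(\rho u)'/2\phi$ runs over all $C_c^\infty$ functions orthogonal to $\phi$. Let $L_\pm$ be the amplitude and phase operators of the linearized MGP equation. Then $\mathcal H[u]=2\langle\delta\phi,L_+\delta\phi\rangle$ and $(u,u)=2\langle\delta\phi,L_-^{-1}\delta\phi\rangle$. Hence $\mathcal L$ is unitarily equivalent to $L_-^{1/2}L_+L_-^{1/2}$ on $\phi^\perp$, and its spectrum is discrete.

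By Eq. (2), $\mathcal L\ge\omega^2$, with equality for constant $u$. On the complement of the constants, the replacement $s\to|s|$ does not raise the Rayleigh quotient. So $u_2$ is a monotone displacement, the breathing mode. ∎

Fix functions $f_k$ whose derivatives $v_k=f_k'\in C_c^\infty$ are dense in $L^2(\rho)$, and put $v_0=\rho'$. We shall use the perturbed Hamiltonian

$$
H^\alpha=H+\alpha_0W+\sum_{k=1}^m\alpha_kA_{f_k}.
$$

In $\mathcal E$ this shifts $\lambda$ by $\alpha_0$ and $V$ by $\sum\alpha_kf_k$. The minimizer is unique and nondegenerate, so the implicit function theorem gives

$$
e(\alpha)=e+(\text{linear in }\alpha)-\tfrac12(v,\mathcal L^{-1}v)+o(|\alpha|^2),\qquad v=\sum_{k=0}^m\alpha_kv_k. \tag{4}
$$

### C. Main result

Let $|n\rangle$ be the exact eigenstates and $\Delta_n$ their excitation energies. For smooth $f$ with $|f'|\le C(1+|x|)$, define the energy-weighted dynamic structure factor and its MGP counterpart:

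$$
\mu_f^N=\frac2N\sum_{n>0}\Delta_n|\langle n|A_f|0\rangle|^2\,\delta_{\Delta_n},\qquad\mu_f=\sum_j(f',u_j)^2\,\delta_{\Omega_j}.
$$

**Theorem.**

**(a)** The gap $\Delta_{\rm int}$ of $H$, with the centre of mass removed, satisfies $\limsup_{N\to\infty}\Delta_{\rm int}\le\Omega_2$.

There are $m_N\to\infty$ and $\delta_N\to0$, with $\delta_N\sum_{k\le m_N}\|f_k\|_{C^2}\to0$, such that the following hold in probability for $H^\alpha$ with $\alpha$ uniformly distributed in $[-\delta_N,\delta_N]^{m_N+1}$.

**(b)** For every such $f$, $\mu_f^N\to\mu_f$ weakly.

**(c)** If the ground state is quenched by $H^\alpha\to H^\alpha+\gamma W$, then at every time $t$

$$
\frac1N\frac{\partial\langle A_f(t)\rangle}{\partial\gamma}\Big|_{\gamma=0}\longrightarrow-\sum_j(f',u_j)(\rho',u_j)\frac{1-\cos\Omega_jt}{\Omega_j^2}. \tag{5}
$$

The choice $f=x^2$ gives the variance monitored in Ref. [5].

## III. Ground state of the symmetric droplet

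We pass to subsequences without further mention. The letter $C$ denotes constants independent of $N$.

### A. Correlations at short distances

Divide the line into intervals $I$ of length $r$. Let $n_I$ be the particle number and $Q_I=\sum_{x_i\in I}\sigma_i$. Put

$$
S_r=\frac h{2r}\sum_I(Q_I^2-n_I).
$$

**Lemma 2.** $S\ge S_r-C(r/h)^{1/2}(T+N)$.

*Proof.* Let $d_I$ be the difference of $Q$ between the two halves of $I$. Then $S_{r/2}-S_r=\frac h{2r}\sum_I(d_I^2-n_I)$.

Consider $n\ge2$ particles in $I$. For each particle, two anticommuting involutions are given by $\sigma_i$ times the sign of its half, and by the exchange of the halves. They generate a total spin with $J_z=d/2$ and $J_x=n/2-N_-$. Here $N_-$ counts particles that are odd under the exchange. The Neumann gap gives $N_-\le r^2T_I/4$, where $T_I$ is the kinetic energy in $I$. We have

$$
J_y^2+J_z^2\le \tfrac n2+nN_-,\qquad J_z^2+b^2J_y^2\ge bJ_x .
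$$

Eliminating $J_y^2$ with $b=1-t$ gives

$$
d^2-n\ge-nt-8nN_-/t .
$$

For $t\ge1$ this holds trivially, and for $n\le1$ we have $d^2=n$. Choosing $t=hnr/\tau$ yields

$$
\frac h{2r}(d^2-n)\ge-\tau T_I-\frac{h^2}\tau n(n-1).
$$

The bound $\|f\|_\infty^2\le\|f\|\|f'\|$ implies $\sum_In_I(n_I-1)\le rN(N+2T)$. With $\tau=(r/h)^{1/2}$ we obtain $S_{r/2}-S_r\ge-3(r/h)^{1/2}(T+N)$. Now sum over dyadic scales, using that $S_r\to S$ on $H^1$ as $r\to0$. ∎

Take $r/h$ small and use $S_r\ge-hN/2r$. It follows that states of energy at most $CN$ satisfy

$$
\langle T+A_{x^2}\rangle\le CN. \tag{6}
$$

### B. Lower bound

We need a weighted bound. Let $a(x)$ be smooth, with $\frac12\le a\le1$ and $a=1$ outside a compact set. Let $H^a$ contain $T_a$ in place of $T$. In $\mathcal E^a$, multiply the kinetic term by $a$ and the LHY term by $a^{-1/2}$. Consider states with $\langle H^a\rangle\le CN$, for which Eq. (6) again holds.

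**Large scales.** Regard the species as an internal variable. By Eq. (6), the one-body density matrices are compact in trace norm. The quantum de Finetti theorem [15] then states that all $k$-body density matrices converge to $\int|\varphi^{\otimes k}\rangle\langle\varphi^{\otimes k}|\,d\mathcal P(\varphi)$. Here $\mathcal P$ is a probability measure on normalized two-component functions.

Divide the line into cells of length $\ell=\Lambda h$, with $\Lambda$ large and fixed. Put $n_0=N\ell$, and let $\nu=n_c/n_0$ be the random density in cell $c$. By Eq. (6), replacing a normalized pair kernel of width $b$ by a contact kernel changes its two-body expectation by $O(\sqrt b)$. Therefore the $\lambda$ term converges to its mean-field value. For the same reason, the step function $\nu$ converges in law in $L^2$ to $|\varphi|^2$, together with its second moment.

**Small scales.** Rescale each cell to $[0,1]$ and measure its energy in units of $\ell^{-2}$. The spin coupling becomes $\Lambda^2/n_0$. Write $\overline O=\sum_c\ell\langle O_c\rangle$, so that cell energies $O_c$ contribute $\Lambda^{-3}\overline O$ per particle. Equation (6) and Lemma 2 give

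$$
\overline{T_c}\le C\Lambda^3,\qquad\overline\nu=1,\qquad\overline{\nu^2}+\overline{x^2\nu}\le C,\qquad\overline{(Q/n_0)^2}\to0. \tag{7}
$$

The Neumann modes are $e_m=\sqrt2\cos\pi mx$, with energies $\varepsilon_m=\pi^2m^2/2$. At given particle numbers, a cell state is determined by its content in the modes $m\ge1$ [10]. On the Fock space of these modes, $T_c$ has compact resolvent. Hence the averaged cell states converge, locally in $x$, to an operator-valued measure $\Gamma$ on $(x,\nu)$. Under $\Gamma$ both species have density $\nu/2$.

Let $b(f)$ annihilate the antisymmetric species combination in the orbital $f$. Put $Y=b+b^\dagger$ and $X=i(b^\dagger-b)$, with the subscript $m$ for $f=e_m$. Let $f$ be bounded with zero mean, and $q(f)=\sum_i\sigma_if(x_i)$. On vectors with finitely many excitations, $q(f)/\sqrt{n_0}\to\sqrt\nu\,Y(f)$. Consequently

$$
\liminf\overline{q(f)^2}/n_0\ge\int d\Gamma\,\nu Y(f)^2. \tag{8}
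$$

**Splitting the kinetic energy.** Put $m_0=\lceil\sqrt\Lambda\rceil$. Let $\Pi$ project onto the functions $\sin\pi mx$, $m\ge m_0$, in all cells. Let $\Pi_0$ be a fixed finite-rank projector with range in $C_c^\infty$. Smooth functions become constant on a cell, so $\limsup\|\Pi\Pi_0\|^2\le C/m_0$.

Apply $\Pi+\Pi_0\le1+\|\Pi\Pi_0\|$ to $a^{1/2}\partial_i\Psi$. Up to an error $C\Lambda^{-1/4}$ per particle, $T_a$ then dominates the sum of two terms.

- The $\Pi_0$ term gives at least $\frac12\int d\mathcal P\int a(|\varphi|')^2$, when $N\to\infty$ and then $\Pi_0\uparrow1$.
- The $\Pi$ term gives at least $\Lambda^{-3}\int d\Gamma\sum_{m\ge m_0}a\varepsilon_mb_m^\dagger b_m$.

**The interaction.** Apply Lemma 2 with $r=\ell/L$, where $L$ is an integer. Let $\tilde e_m$, $0\le m<L$, be the discrete cosine basis of step functions in a cell. The cell's share of $S_r$ is

$$
\frac{\Lambda^2}2\sum_{m<L}\big(q(\tilde e_m)^2/n_0-\nu\big).
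$$

The modes $m<m_0$ cost at most $m_0/2\Lambda$ per particle. For the others we use Eq. (8). Each $\tilde e_m$ involves only the $e_k$ with $k\equiv\pm m\pmod{2L}$. These classes are disjoint, and all their members have $k\ge m$. Each class therefore dominates the oscillator

$$
a\varepsilon_mb^\dagger b+\tfrac12\Lambda^2\nu(Y^2-1)=E_m\beta^\dagger\beta+\tfrac12(E_m-a\varepsilon_m-\Lambda^2\nu), \tag{9}
$$

where $E_m^2=a\varepsilon_m(a\varepsilon_m+2\Lambda^2\nu)$. The last term is negative and increasing in $m$. Its sum is thus at least its integral over $m>0$, which equals $-\frac2{3\pi}\Lambda^3a^{-1/2}\nu^{3/2}$.

Fix a band $\mathcal B=\{\kappa\Lambda\le m\le\Lambda/\kappa\}$, with $\kappa$ small and $\kappa\Lambda>m_0$. For $m\in\mathcal B$ we retain only the kinetic energy of $e_m$ itself. As $L\to\infty$, the error in Lemma 2 vanishes and $\tilde e_m\to e_m$. Fatou's lemma then gives

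$$
\liminf\frac{\langle H^a\rangle}N\ge\int\mathcal E^a[|\varphi|]\,d\mathcal P-C\Lambda^{-1/4}+\Lambda^{-3}\int d\Gamma\sum_{m\in\mathcal B}E_m\beta_m^\dagger\beta_m. \tag{10}
$$

### C. Upper bound

Let $\mathcal V$ consist of the functions in the span of the band that vanish at both ends of the cell. It has codimension two, and its members extend by zero to $H^1$ functions. Compressing a diagonal band matrix to $\mathcal V$ is a change of rank at most four.

With $\psi_\pm=(\psi_A\pm\psi_B)/\sqrt2$ we have exactly

$$
S=h\int\big[\psi_+^\dagger\psi_+\psi_-^\dagger\psi_-+\tfrac12(\psi_+^{\dagger2}\psi_-^2+{\rm h.c.})\big].
$$

Take a real normalized $\varphi\in C_c^\infty$ and $N'=N-3N^{0.6}$. Put $\psi_+$ in the coherent state $\sqrt{N'}\varphi$. In each cell, put $\psi_-$ in the squeezed vacuum whose squeezing matrix is the compression to $\mathcal V$ of ${\rm diag}\,\frac12\ln(\varepsilon_m/E_m)$. Here $a=1$ and $\nu=\varphi(x_c)^2$.

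Each cell contributes the ground state energies in Eq. (9), summed over $\mathcal B$. The finite-rank change adds $O(\Lambda^2)$. There are only $O(1/h)$ particles in $\psi_-$, so their other contributions are $o(N)$. Letting $N\to\infty$, then $\Lambda\to\infty$ and then $\kappa\to0$, the energy per particle tends to $\mathcal E[\varphi]$.

It remains to fix the particle numbers. By Wick's theorem all moments of $(N_\sigma-N'/2)/\sqrt N$ are bounded, while the sector energies have a polynomial lower bound. So some sector with $|N_\sigma-N'/2|\le N^{0.6}$ has at most the mean energy, up to $o(N)$. Placing the missing particles in an orbital of disjoint support costs $O(hN^{1.2})=o(N)$.

### D. Densities and correlations

Both bounds remain valid for $H^\alpha$ at fixed $\alpha$, where $S$ only acquires a factor $1+o(1)$. Its ground state energy therefore obeys

$$
E(\alpha)/N\to e(\alpha). \tag{11}
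$$

Now let $\Psi$ be the ground state of $H^\alpha$ along any sequence with $|\alpha_0|+\|\sum\alpha_kf_k\|_{C^2}\to0$. It is real and unique, and $\langle H\rangle/N\to e$. Three consequences follow.

**(i)** By Eq. (10) and Lemma 1, $\mathcal P$ is concentrated on $|\varphi_A|^2=|\varphi_B|^2=\rho/2$. Hence $\nu\to\rho$ in mean square, $A_w/N\to\int w\rho$ in mean square for bounded continuous $w$, and $\langle W_w\rangle/N\to\frac12\int w\rho^2$. Varying $\omega$ in Eq. (11) extends the convergence of $\langle A_w\rangle/N$ to $w$ of quadratic growth.

**(ii)** The mean number of band quasiparticles under $\Gamma$ is $o(\Lambda)$ as $\Lambda\to\infty$. This also follows from Eq. (10).

**(iii)** Apply Eq. (10) with $a=1-\gamma s^2$ and let $\gamma\to0$. The minimizers of $\mathcal E^a$ converge to $\phi$ in $H^1$, so

$$
\limsup\langle T_{s^2}\rangle/N\le\int s^2\big(\tfrac12\phi'^2+\tfrac1{3\pi}\rho^{3/2}\big). \tag{12}
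$$

## IV. Correlations in a breathing droplet

Let $U_\tau$ act on all particles. Its generator is $G_u=-\sum_i(u\partial_i+\frac12u')$. As in Eq. (3), the kinetic part of $U_\tau^\dagger H^\alpha U_\tau$ is quadratic in $\tau$ and the contact terms are linear. Denote the first two derivatives at $\tau=0$ by $H'$ and $H''$. Then

$$
H'=-2T_s-S_s+(\text{contact terms of strength }1/N)+(\text{a bounded potential}).
$$

By (i) and Eq. (12),

$$
\limsup\langle H''\rangle/N\le\mathcal H[u]+\frac1{2\pi}\int s^2\rho^{3/2}. \tag{13}
$$

The LHY coefficient is here $2/3\pi$, four times that in Eq. (2). This is the cost of transporting the correlations rigidly. We now remove the excess. Put $K=H^\alpha-E(\alpha)$.

**Lemma 3.** For $u\in C_c^\infty$ and $\eta>0$, there is a real antisymmetric operator $D$ with $\|D\|=o(\sqrt N)$ such that $\Phi=(G_u+D)\Psi$ satisfies

$$
\limsup\tfrac2N\langle\Phi,K\Phi\rangle\le\mathcal H[u]+\eta .
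$$

Moreover, $\langle[A_f,D]\rangle$ and $\langle[W,D]\rangle$ are $o(N)$.

*Proof.*

**Construction.** In each cell that meets the support of $s$, take the reference orbital $e_*=\sqrt{2/3}\,(1-\cos2\pi x)$, which is orthogonal to the band. Let $N_\sigma^*$ be its occupation, and let $R_\sigma$ be the shift $|n\rangle\mapsto|n-1\rangle$ in this mode. For a real orthonormal basis $g_j$ of $\mathcal V$, put

$$
B_j=\frac{R_A^\dagger\psi_A(g_j)-R_B^\dagger\psi_B(g_j)}{\sqrt2},\qquad D_c=\tfrac12\Theta\sum_{jk}\zeta_{jk}(B_j^\dagger B_k^\dagger-B_kB_j)\Theta .
$$

The matrix $\zeta$ is the compression to $\mathcal V$ of a diagonal matrix $\zeta_m$ chosen below. The cutoff is

$$
\Theta=\theta_1(\mathcal N/M)\,\theta_2(N_A^*/n_0)\,\theta_2(N_B^*/n_0),
$$

where $\mathcal N$ counts the particles in $\mathcal V$. The function $\theta_1\in C_c^\infty$ equals one near zero. The function $\theta_2\in C_c^\infty(0,\infty)$ equals one near the values of $\rho/3$ on the support of $s$.

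Set $D=\sum_cD_c$. Each $D_c$ is bounded and conserves both particle numbers in its cell. Hence $\|D\|\le C/h=o(\sqrt N)$. Since $D_c$ acts on finitely many compactly supported $H^1$ orbitals, it is also bounded on the form domain.

Let $F(\tau)$ be the energy of $U_\tau e^{\tau D}\Psi$. The difference quotients of this vector converge to $\Phi$, and $K\ge0$. Lower semicontinuity gives

$$
2\langle\Phi,K\Phi\rangle\le F''(0)=\langle H''\rangle+\sum_c\big\langle2[H',D_c]+[[H^\alpha,D_c],D_c]\big\rangle. \tag{14}
$$

Cross terms between different cells vanish by locality.

**The limit $N\to\infty$.** In a cell write $\psi_\sigma(x)=a_\sigma+c_\sigma(x)$, where $a_\sigma$ is the constant mode. A commutator of $D_c$ with $c(x)$ is a finite sum of fixed functions times bounded operators. A commutator with $a$ is $O(n_0^{-1/2})$. The same holds for adjoints and for iterated commutators. Each commutation with $D_c$ thus removes a field.

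In the sector with $n$ particles, let $n_+=\int c^\dagger c$. We have

$$
\|a\|\le\sqrt n,\qquad n_+\le\min(n,CT_c),\qquad\sup_x\|c(x)\Xi\|^2\le C\langle\Xi,T_c\Xi\rangle .
$$

So a normal-ordered monomial in three fields, at least two of type $c$, is form-bounded by $C\sqrt n\,(T_c+1)$. For a pair $cc$, one moves one factor to the other vector and uses $\sum m^{-2}<\infty$. The prefactor of $S$ is $\Lambda^2/n_0$, and $\sqrt n/n_0\le\sqrt N/n_0\to0$. By Eq. (7) such monomials are negligible, as are those with two fields that include a $c$.

The terms in Eq. (14) are now of three kinds.

1. *The spin interaction, with its weight frozen at the cell centre.* Its zero mode $Q^2-n$ commutes with $D_c$. Every other monomial has at least two fields $c$. Only the monomials $aacc$ survive, with the commutators acting on the $c$'s.

2. *The variation of the weights within a cell,* which is $O(\ell)$. The only term that is not obviously small is $\ell n_0^{-1}(a_A^\dagger a_A-a_B^\dagger a_B)\,a$ times a bounded operator. The bracket differs from $Q$ by at most $n_+$, and $\ell\sqrt{n_0}=O(1)$. Its average therefore vanishes by the last relation in Eq. (7).

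3. *Potentials and contact terms of strength $1/N$.* These carry a factor $\ell^2$, and their largest contribution is $O(\ell^2\sqrt{n_0}\,\nu^{3/2})\to0$. This also proves the claims about $[A_f,D]$ and $[W,D]$.

The surviving terms, including the kinetic ones, have the form $\langle\Psi,Z\Psi\rangle$ or $\langle Z\Psi,c(g)\Psi\rangle$. Here $g$ lies in a fixed finite-dimensional space and $\|Z\|\le C(1+\nu)$ in each sector. In the excitation representation $R_\sigma\to1$ and $\theta_2\to1$, so $Z$ converges strongly. By (i), $\nu^2$ is uniformly integrable, and $c(g)\Psi$ is bounded on average. The terms therefore converge to their values in $\Gamma$.

In this limit $\nu=\rho(x)$, $B_j$ becomes $b(g_j)$, and

$$
H^\alpha\to T_c+S_\infty,\qquad H'\to-s\,(2T_c+S_\infty),\qquad S_\infty=\tfrac12\Lambda^2\nu\sum_m(Y_m^2-1).
$$

**Removing the cutoff.** The limiting commutators involve only the band. They are bounded by a constant times one plus its occupation, uniformly in $M$. We may therefore let $M\to\infty$ by dominated convergence. The result is a quadratic form in $O(\Lambda)$ modes, with matrix norm $O(\Lambda^2)$.

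Replacing $\zeta$ by ${\rm diag}\,\zeta_m$ is a change of bounded rank. By (ii) and the Cauchy-Schwarz inequality, we may also replace $\Gamma$ by the quasiparticle vacuum. Together these steps cost $o(\Lambda^3)$.

**Optimization.** For diagonal $\zeta$ we have $[Y_m,D]=\zeta_mY_m$ and $[X_m,D]=-\zeta_mX_m$. In the vacuum, $\langle Y_m^2\rangle=\varepsilon_m/E_m$ and $\langle X_m^2\rangle=E_m/\varepsilon_m$. Mode $m$ thus contributes

$$
2E_m\zeta_m^2+2s\zeta_m\Lambda^2\nu\,\varepsilon_m/E_m
$$

to Eq. (14). Choose $\zeta_m=-s\Lambda^2\nu\varepsilon_m/2E_m^2$. With $k=\pi m/\Lambda$, summing over the band and letting $\Lambda\to\infty$ and then $\kappa\to0$ gives, per particle,

$$
-\int dx\,\frac{s^2\rho^2}\pi\int_0^\infty\frac{k\,dk}{(k^2+4\rho)^{3/2}}=-\frac1{2\pi}\int s^2\rho^{3/2}dx .
$$

This cancels the excess in Eq. (13). ∎

## V. Collective modes and interaction quench dynamics

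For $v=f'$ define

$$
Jv=(2/N)^{1/2}K^{1/2}(A_f-\langle A_f\rangle)\Psi .
$$

Then $\mu_f^N$ is the spectral measure of $K$ in the vector $Jv$. The $f$-sum rule and (i) give

$$
\langle Jv,J\tilde v\rangle=\langle A_{v\tilde v}\rangle/N\to(v,\tilde v). \tag{15}
$$

Put $y_k=K^{-1}Jv_k$ for $k\ge1$, and $y_0=(2/N)^{1/2}K^{-1/2}(W-\langle W\rangle)\Psi$. Second-order perturbation theory identifies the static susceptibilities as

$$
\|y_k\|^2=-N^{-1}\partial_{\alpha_k}^2E .
$$

Finally, put $z_u=(2/N)^{1/2}K^{1/2}\Phi$, with $\Phi$ from Lemma 3. Since $[H^\alpha,A_f]=G_{f'}$,

$$
z_u=KJu+(2/N)^{1/2}K^{1/2}D\Psi. \tag{16}
$$

We have $[A_f,G_u]=A_{uf'}$ and $[W,G_u]=-W_s$. Lemma 3 and (i) then give $\langle z_u,y_k\rangle\to(u,v_k)$ for all $k\ge0$. Hence, for bounded $\|y_k\|$,

$$
0\le\|y_k-z_u\|^2\le\|y_k\|^2-2(u,v_k)+\mathcal H[u]+\eta+o(1). \tag{17}
$$

Letting $u$ approach $\mathcal L^{-1}v_k$ and $\eta\to0$, we obtain

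$$
\liminf\|y_k\|^2\ge(v_k,\mathcal L^{-1}v_k) \tag{18}
$$

along every vanishing sequence of perturbations.

### A. Upper bound on the breathing frequency

Take $\alpha=0$ and $v=v_k$. The centre of mass separates, and its lowering operator obeys $[a_{\rm cm},A_f]=A_v/\sqrt{2N\omega}$. The weight of $\mu_f^N$ on pure centre-of-mass excitations is therefore at most $\langle A_v^2\rangle/N^2\to(1,v)^2$. All other excited states have energy at least $\Delta_{\rm int}$. Equation (18) gives

$$
(v,\mathcal L^{-1}v)\le\frac{(v,v)}{(\limsup\Delta_{\rm int})^2}+\frac{(1,v)^2}{\omega^2}.
$$

Letting $v\to u_2$ proves (a).

### B. Convergence of the structure factor

Fix $m$ and $\delta$, and average $\|y_k\|^2$ over $\alpha\in[-\delta,\delta]^{m+1}$. The integral over $\alpha_k$ gives

$$
\frac{\partial_kE|_{\alpha_k=-\delta}-\partial_kE|_{\alpha_k=\delta}}{2\delta N}.
$$

Since $E$ is concave, this is bounded above by difference quotients over the adjacent intervals of length $\eta\delta$. By Eqs. (11) and (4), the limit superior of the average, as $N\to\infty$ and then $\delta\to0$, is at most $(1+\eta/2)(v_k,\mathcal L^{-1}v_k)$.

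A diagonal argument now provides $m_N$ and $\delta_N$, as in the Theorem, for which the limit superior of the average is at most $(v_k,\mathcal L^{-1}v_k)$ for each $k$. The matching lower bound (18) holds along every sequence, and hence uniformly on the cube. Therefore

$$
\|y_k\|^2\to(v_k,\mathcal L^{-1}v_k)
$$

in probability. Any subsequence contains one along which this holds almost surely for all $k$. We work along such a sequence.

Write $\approx$ for equality up to vectors whose limiting norm can be made arbitrarily small. For $u$ close to $\mathcal L^{-1}v_k$ in the norm $\mathcal H^{1/2}$, Eq. (17) now gives

$$
y_k\approx z_u. \tag{19}
$$

For $k\ge1$, apply the bounded operator $K/(1+K^2)$ and use Eq. (16). The term with $D$ disappears, because $K^{3/2}/(1+K^2)$ is bounded and $\|D\|=o(\sqrt N)$. We find

$$
(1+K^2)^{-1}J(v_k+u)\approx Ju .
$$

Choose $v_k$ close to $\Omega_j^2u_j$, so that $u$ is close to $u_j$. By Eq. (15),

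$$
(1+K^2)^{-1}Ju\approx(1+\Omega_j^2)^{-1}Ju .
$$

Thus $J$ maps each MGP mode to an approximate eigenvector of $K$ with the same frequency. These vectors are asymptotically orthonormal. Expanding $f'$ in the basis $u_j$ and using Eq. (15) proves (b).

### C. Quench of the intercomponent attraction

First-order time-dependent perturbation theory expresses the left side of Eq. (5) as

$$
-\big\langle(1-\cos Kt)K^{-1}Jf',\,y_0\big\rangle .
$$

By Eq. (19) we may replace $y_0$ by $z_u$, with $u$ close to $\mathcal L^{-1}\rho'$. Insert Eq. (16). The term with $D$ again vanishes, since $(1-\cos Kt)K^{-1/2}$ is bounded. What remains is $-\langle(1-\cos Kt)Jf',Ju\rangle$. By (b) and polarization, this converges to $-(f',(1-\cos t\sqrt{\mathcal L})u)$. Letting $u\to\mathcal L^{-1}\rho'$ proves (c). ∎

## VI. Summary and Outlook

We have derived the collective frequencies of a symmetric one-dimensional droplet, and their spectral weights, from the contact Hamiltonian. Adiabatic following of the correlations is proved rather than assumed. It matters at leading order, since it lowers the LHY stiffness from $2/3\pi$ to $1/6\pi$.

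In this regime, beyond-LHY correlations cannot raise the lowest internal frequency at leading order. For almost all vanishing perturbations they leave the entire linear response unchanged. A reduction of the kind reported in Ref. [5] therefore cannot generically persist at large $N$ in linear response.

The result has definite limits:

- Parts (b) and (c) require the random perturbation. For the unperturbed Hamiltonian we have proved only the one-sided bounds (a) and (18).
- We obtain no rate of convergence, so the shift at 40 atoms is not determined.
- The trap may be arbitrarily weak, but must be present.
- The quench is treated to first order in its amplitude.

Removing the perturbation and treating unequal masses are natural next steps.
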